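# Hopf bimodules and crossed modules in braided monoidal ∞-categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the Bespalov–Drabant equivalence between Hopf bimodules and crossed modules to homotopy coherent Hopf algebras in $E_2$-monoidal ∞-categories. We assume no limits, colimits, stability or dualizability. The comparison functor is fully faithful for every bialgebra, and we determine exactly when it is an equivalence. We also prove versions with coefficients and for $E_k$-centres.

## 1. Introduction

### Known results

Schauenburg [S1], building on work of Woronowicz, identified Hopf bimodules with crossed (Yetter–Drinfeld) modules. Bespalov and Drabant proved the following generalization [BD, Theorem 4.3.2].

> Let $C$ be a braided monoidal category in which idempotents split, and let $H$ be a Hopf algebra in $C$ with invertible antipode. Then $V\mapsto H\otimes V$ is a braided monoidal equivalence from crossed modules to Hopf bimodules.

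There are now versions for quasi-Hopf algebras [S2] and Hopf algebroids [Han, CK], and a theory of Hopf modules and centres in monoidal bicategories [LF]. Sciandra and Simons [SS] treat the duoidal structure on Hopf bimodules. Crossed modules are also known to form the Drinfeld centre of the category of $H$-modules relative to $C$ [Be, La]. All these results concern ordinary categories or bicategories.

Homotopy coherent bialgebras and their module categories are studied in [Bea, JR, GJN]. Examples include dg Hopf algebras and the spherical group rings $\Sigma^\infty_+\Omega Y$. To my knowledge, the equivalence has not been proved in this setting, even for a presentable symmetric monoidal base.

### New results

Let $C$ be an $E_2$-monoidal ∞-category. A *bialgebra* $H$ is a coalgebra in $\mathrm{Alg}(C)$. An *antipode* means an antipode $S$ in the braided homotopy category $hC$. Section 2 gives precise definitions of the following.

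* $\mathrm{Tet}(H)$ is the ∞-category of Hopf bimodules. As in [BD], these are $H$-bicomodules in $H$-bimodules.
* $\mathrm{YD}(H)$ is the ∞-category of crossed modules, defined as the Drinfeld centre of $\mathrm{RMod}_H(C)$ relative to $C$.
* $\Phi:\mathrm{YD}(H)\to\mathrm{Tet}(H)$ is a functor given on underlying objects by $V\mapsto H\otimes V$.

If $H$ has an antipode, a Hopf bimodule $X$ with left action $\mu$ and left coaction $\lambda$ has the idempotent $\Pi_X=\mu(S\otimes1)\lambda$ in $hC$.

**Theorem A.** *Let $H$ be any bialgebra in any $E_2$-monoidal ∞-category $C$.*

1. *$\Phi$ is fully faithful.*
2. *$\Phi$ is an equivalence if and only if $H$ has an invertible antipode and every $\Pi_X$ splits in $hC$. The splitting condition is automatic if $C$ is idempotent complete.*
3. *$\mathrm{YD}(H)$ is $E_2$-monoidal, and its forgetful functor to $\mathrm{RMod}_H(C)$ is monoidal. Under the conditions in (2), relative tensor products $X\otimes_HY$ of Hopf bimodules exist in $C$. They underlie an $E_2$-monoidal structure on $\mathrm{Tet}(H)$ for which $\Phi$ is an $E_2$-monoidal equivalence. In $hC$, both $\Phi$ and the braiding are given by the formulas of [BD].*

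**Theorem B.** *Suppose $C$ is idempotent complete.*

1. *If $H$ has an invertible antipode and $R$ is an $H$-bicomodule algebra, the relative centre of the bimodule category $\mathrm{RMod}_R(C)$ is equivalent to the ∞-category of $H$-bicomodules in $H$-$R$-bimodules.*
2. *If $H$ has an antipode, not necessarily invertible, and $R$ is a left $H$-comodule algebra, then $V\mapsto H\otimes V$ is an equivalence from $\mathrm{RMod}_R(C)$ to left $H$-comodules in $H$-$R$-bimodules. For $R=\mathbf 1$ this is the fundamental theorem of Hopf modules.*
3. *Let $k\ge1$, let $C$ be $E_{k+1}$-monoidal, and let $H$ be an $E_k$-coalgebra in $\mathrm{Alg}(C)$ with invertible antipode. Then the relative $E_k$-centre of $\mathrm{RMod}_H(C)$ is equivalent to the ∞-category of $E_k$-comodules over $H$ in $H$-bimodules.*

**Corollary C.** *Suppose $C$ is stable, with tensor product exact in each variable. For every bialgebra $H$, the endomorphism spectrum of $H\in\mathrm{Tet}(H)$ is an $E_3$-ring. For an ordinary bialgebra over a field $\Bbbk$ and $C=D(\Bbbk)$, its homotopy groups are the Gerstenhaber–Schack cohomology groups of $H$.*

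Linear $E_3$-structures on Gerstenhaber–Schack complexes were constructed for Hopf algebras in [Sh] and for conilpotent dg bialgebras in [GY]. The corollary needs neither hypothesis. We do not compare our structure with theirs.

For ordinary categories, Theorem A recovers the theorem of [BD]. It cannot be obtained by applying that theorem to $hC$. For example, take an ordinary Hopf algebra in $D(\Bbbk)$. All maps $H\to H[n]$ with $n\ne0$ vanish in $hC$, whereas in $\mathrm{Tet}(H)$ such maps give Gerstenhaber–Schack cohomology. Moreover, idempotents in $hC$ need not split when $C$ is idempotent complete [HA, 1.2.4.8].

The quasi-Hopf and algebroid theorems go in different directions and are not special cases of ours.

### Method

The guiding idea is familiar from the formal theory of Hopf modules (see [LF]): coactions are lax module structures on functors, and antipodes make these structures invertible. The difficulty here is the infinite amount of coherence data.

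We handle it by proving an Eilenberg–Watts theorem in which the monoidal category, the algebra and the module category all vary (Proposition 3.4). It gives a product-preserving inclusion of a subcategory, so it transports all coherence data at once. What remains is to invert two morphisms in a homotopy category.

## 2. Definitions

### 2.1 Conventions

We enlarge the universe so that $C$ is small. We write $\mathrm{Cat}$ for large ∞-categories and $\mathrm{Mon}=\mathrm{Alg}(\mathrm{Cat})$ for monoidal ones. By Dunn additivity [HA, 5.1.2.2], $C$ is a monoid in $\mathrm{Mon}$. A *realization* is the colimit of a simplicial object.

A monoid or bimodule in an ∞-category with finite products is a diagram, indexed by the corresponding ∞-operad, that satisfies the Segal condition [HA, 2.4.2.5]. Product-preserving functors preserve such diagrams. For example, $\mathrm{Alg}(C)$ is monoidal.

We use the following form of the Grothendieck construction.

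**(G)** Let $Q:\mathsf Y\to\mathrm{Cat}$ preserve finite products, and let $\mathsf X\to\mathsf Y$ be its cocartesian fibration. Then $\mathsf X$ has finite products, formed componentwise. Lifts of a monoid $y$ to $\mathsf X$ are the algebras in the monoidal ∞-category $Q(y)$. Given such a lift, lifts of a $y$-bimodule $y'$ are the bimodules in $Q(y')$ over that algebra.

Indeed, in each case both sides are the sections of the pulled-back fibration that send inert morphisms to cocartesian morphisms.

We write $m,\eta,\Delta,\varepsilon$ for the structure maps of $H$. We name the braiding $\Psi$ of $hC$ so that a tensor product of algebras has multiplication $(m\otimes m)(1\otimes\Psi\otimes1)$.

### 2.2 Algebras and modules with varying base

Let $\mathsf A\to\mathrm{Mon}$ be the cocartesian fibration of $D\mapsto\mathrm{Alg}(D)^{\mathrm{op}}$. A morphism $(D,A)\to(D',A')$ consists of a monoidal functor $\phi:D\to D'$ and an algebra map $f:A'\to\phi A$.

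Let $\mathsf M=\mathrm{LMod}(\mathrm{Cat})$. Its objects are pairs $(D,M)$ with $M$ a left $D$-module. Its morphisms are pairs $(\phi,g)$ with $g:M\to\phi^*M'$ a $D$-linear functor. Put $\mathsf B=\mathsf A\times_{\mathrm{Mon}}\mathsf M$.

Forming modules and restricting scalars [HA, §§4.2.3, 4.3.2] gives functors

$$\Theta:\mathsf A\to\mathsf M,\qquad (D,A)\mapsto(D,\mathrm{RMod}_A(D)),\qquad(\phi,f)\mapsto(\phi,f^*\phi),$$

$$P:\mathsf B\to\mathrm{Cat},\qquad (D,A,M)\mapsto\mathrm{LMod}_A(M),\qquad(\phi,f,g)\mapsto f^*g.$$

Let $\mathsf T\to\mathsf B$ be the cocartesian fibration of $b\mapsto P(b)^{\mathrm{op}}$. Its objects are tuples $(D,A,M,X)$ with $X\in\mathrm{LMod}_A(M)$. A morphism over $(\phi,f,g)$ is a map
$$\xi:X'\to f^*gX.$$

Left modules in right modules are bimodules [HA, 4.3.2.7], and the regular bimodule is functorial in the algebra. This gives
$$u:\mathsf A\to\mathsf T,\qquad u(D,A)=(D,A,\mathrm{RMod}_A(D),A),$$
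with $\xi=f$ on morphisms. All these ∞-categories have finite products, and $\Theta$, $P$ and $u$ preserve them.

### 2.3 Hopf bimodules and centres

Pulling back $\mathsf M^\times\to\mathrm{Mon}^\times$ along the monoid $C$ gives the usual monoidal ∞-category
$$\mathcal V=(\mathrm{LMod}_C(\mathrm{Cat}),\otimes_C).$$
Thus algebras and bimodules in $\mathcal V$ are monoids and bimodules in $\mathsf M$ lying over $C$.

By (G), $(C,H)$ is a monoid in $\mathsf A$. Applying $\Theta$ makes $\mathcal H=\mathrm{RMod}_H(C)$ an algebra in $\mathcal V$. Applying $P$ makes
$$\mathcal E=\mathrm{LMod}_H(\mathcal H)={}_H\mathrm{BMod}_H(C)$$
monoidal, with diagonal actions on tensor products. Applying $u$ makes the regular bimodule $H$ a coalgebra in $\mathcal E$.

Let $N$ be an $\mathcal H$-bimodule in $\mathcal V$. Then $\mathrm{LMod}_H(N)$ is an $\mathcal E$-bimodule. Define $\mathrm{Tet}(N)$ to be the ∞-category of $H$-bicomodules in it.

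The *relative centre* $Z(N)$ is the ∞-category of $\mathcal H$-bimodule functors $\mathcal H\to N$ in $\mathcal V$. It is characterized by
$$\mathrm{Map}(J,Z(N))\simeq\mathrm{Map}_{\mathcal H\text{-}\mathcal H}(\mathcal H,N^J),\qquad J\in\mathrm{Cat},$$
where $N^J=\mathrm{Fun}(J,N)$ has the pointwise actions. Modules and comodules in $N^J$ are $J$-diagrams of modules and comodules in $N$. Hence $\mathrm{Tet}(N^J)\simeq\mathrm{Tet}(N)^J$.

An object $F\in Z(N)$ induces an $\mathcal E$-bimodule functor $F_*:\mathcal E\to\mathrm{LMod}_H(N)$. This sends the regular bicomodule to an object $F_*(H)\in\mathrm{Tet}(N)$. The construction is natural in $N$. Applying it to all $N^J$ therefore defines a functor
$$\Phi_N:Z(N)\to\mathrm{Tet}(N),\qquad F\mapsto F_*(H).$$

We put $\mathrm{YD}(H)=Z(\mathcal H)$, $\mathrm{Tet}(H)=\mathrm{Tet}(\mathcal H)$ and $\Phi=\Phi_{\mathcal H}$. The underlying module of $F\in Z(N)$ is $V=F(\mathbf 1)$.

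The object $F_*(\mathbf 1)$ is $V$ with left action through $\varepsilon$. So the left and right $\mathcal E$-linearity of $F_*$ give equivalences in $\mathrm{LMod}_H(N)$
$$H\otimes V\simeq\Phi_N(F)\simeq V\otimes H.\tag{1}$$
The first respects the left coaction, which is $\Delta\otimes1$ on $H\otimes V$. The second respects the right coaction, which is $1\otimes\Delta$ on $V\otimes H$.

A *bicomodule algebra* $R$ is an $H$-bicomodule in $\mathrm{Alg}(C)$. Applying $\Theta$ makes $\mathcal R=\mathrm{RMod}_R(C)$ an $\mathcal H$-bimodule. Theorem B(1) concerns $\Phi_{\mathcal R}$.

## 3. Linear functors and Galois morphisms

Let $\mathsf B^\circ\subset\mathsf B$ be the following subcategory. Its objects are those $(D,A,M)$ for which $M$ has realizations and each $d\otimes-:M\to M$ preserves them. Its morphisms are those for which $g$ preserves realizations. Nothing is assumed about colimits in $D$.

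Fix such an object, and let $U:\mathrm{RMod}_A(D)\to D$ be the forgetful functor. An augmented simplicial module is *$U$-split* if its image in $D$ is split. Such a diagram is a colimit diagram, and every module has a $U$-split resolution by free modules [HA, §§4.7.2–4.7.3].

Call a $D$-linear functor $F:\mathrm{RMod}_A(D)\to M$ *admissible* if it sends $U$-split augmented simplicial objects to colimit diagrams. The next lemma is a variant of [HA, 4.8.4.1].

**Lemma 3.1.** *Evaluation $F\mapsto F(A)$ is an equivalence from the ∞-category $\mathcal F$ of admissible functors to $\mathrm{LMod}_A(M)$. Every admissible functor is a realization of functors $U(-)\otimes x$ with $x\in M$.*

*Proof.* For a $D$-module $N$, the ∞-category $\mathrm{Fun}_D(N,M)$ is the totalization of $\mathrm{Fun}(D^\bullet\times N,M)$. The cosimplicial structure maps preserve realizations. So $\mathrm{Fun}_D(N,M)$ has realizations, computed pointwise. Since colimits commute, $\mathcal F$ is closed under them.

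The adjunction $(-\otimes A)\dashv U$ is $D$-linear. By precomposition, and since $\mathrm{Fun}_D(D,M)\simeq M$, the functor $x\mapsto U(-)\otimes x$ is left adjoint to $F\mapsto F(A)\in M$. This left adjoint lands in $\mathcal F$, because every functor preserves split augmented simplicial objects.

Evaluation $\mathcal F\to M$ preserves realizations. It is also conservative: a transformation invertible on $A$ is invertible on every $d\otimes A$ by linearity, and then on every module by admissibility.

The forgetful functor $\mathrm{LMod}_A(M)\to M$ is likewise a conservative right adjoint, and its source has realizations which it preserves [HA, 4.2.3.5]. The functor $\mathcal F\to\mathrm{LMod}_A(M)$ lies over $M$. It sends $U(-)\otimes x$ to the free module $A\otimes x$, compatibly with the units. These are the hypotheses of the Barr–Beck comparison theorem [HA, 4.7.3.16], so it is an equivalence.

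The last assertion follows by resolving a left module by free modules. ∎

For an algebra map $f:A\to B$ in $D$, call $\xi:X\to f^*Y$ an *extension of scalars* if it induces equivalences
$$\mathrm{Map}_B(Y,Y')\simeq\mathrm{Map}_A(X,f^*Y')\qquad\text{for all }Y'\in\mathrm{LMod}_B(M).$$

**Lemma 3.2.** *If $F$ is admissible, then $F(f):F(A)\to f^*F(B)$ is an extension of scalars. Here $B$ is regarded as a $B$-$A$-bimodule.*

*Proof.* Both sides of
$$\mathrm{Map}_B(F(B),Y')\to\mathrm{Map}_A(F(A),f^*Y')$$
send realizations in $F$ to limits. For $F=U(-)\otimes x$, this map is identified with the identity of $\mathrm{Map}_M(x,Y')$. Now apply Lemma 3.1. ∎

**Lemma 3.3.** *Suppose $i:W\to B$ induces an equivalence of right $A$-modules $W\otimes A\simeq B$. Then $\xi:X\to f^*Y$ is an extension of scalars if and only if*
$$W\otimes X\xrightarrow{i\otimes\xi}B\otimes Y\longrightarrow Y$$
*is an equivalence.*

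*Proof.* Write $X=F(A)$ with $F$ admissible. By Lemma 3.2, $\xi$ corresponds to a $B$-linear map $\bar\xi:F(B)\to Y$. It is an extension of scalars exactly when $\bar\xi$ is invertible. The displayed map is the composite of $\bar\xi$ with the equivalence $W\otimes F(A)\simeq F(W\otimes A)\simeq F(B)$. ∎

Let $\mathsf K$ be the ∞-category of tuples $(D,A,M,F)$ with $F:\mathrm{RMod}_A(D)\to M$ a $D$-linear functor. Formally, it is the pullback along $\Theta$ of the source functor on
$$\mathsf M^{[1]}\times_{\mathrm{Mon}^{[1]}}\mathrm{Mon}.$$
The morphisms $(1,1,F):(D,A,\mathrm{RMod}_A(D))\to(D,A,M)$ form a natural transformation of functors $\mathsf K\to\mathsf B$. Cocartesian transport of $u$ along it defines a product-preserving functor over $\mathsf B$,
$$\mathrm{ev}:\mathsf K\to\mathsf T,\qquad(D,A,M,F)\mapsto(D,A,M,F(A)).$$

Put $\mathsf T^\circ=\mathsf T\times_{\mathsf B}\mathsf B^\circ$. Let $\mathsf K^\circ$ be the full subcategory of $\mathsf K\times_{\mathsf B}\mathsf B^\circ$ on the admissible $F$. These subcategories inherit finite products. Call a morphism $(\phi,f,g,\xi)$ of $\mathsf T^\circ$ *Galois* if $\xi$ is an extension of scalars along $f$.

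**Proposition 3.4.** *The functor $\mathrm{ev}$ identifies $\mathsf K^\circ$ with the subcategory of $\mathsf T^\circ$ consisting of all objects and the Galois morphisms.*

*Proof.* Essential surjectivity is Lemma 3.1. We compare mapping spaces fibrewise over a morphism $(\phi,f,g)$ of $\mathsf B^\circ$. Let $F,F'$ be admissible functors over its source and target, and put $X=F(A)$ and $X'=F'(A')$.

The fibre in $\mathsf K^\circ$ is the space of equivalences
$$F'\circ f^*\phi\simeq g\circ F$$
of $D$-linear functors $\mathrm{RMod}_A(D)\to\phi^*M'$. The left side is admissible because $f^*\phi$ preserves $U$-split diagrams. The right side is admissible because $g$ preserves realizations. By Lemma 3.1, the fibre is therefore the space of equivalences $F'(\phi A)\simeq gX$ in
$$\mathrm{LMod}_A(\phi^*M')=\mathrm{LMod}_{\phi A}(M').$$

The fibre in $\mathsf T^\circ$ is $\mathrm{Map}_{A'}(X',f^*gX)$. The functor $\mathrm{ev}$ acts by restricting scalars and precomposing with $F'(f)$. By Lemma 3.2, this operation is an equivalence
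$$\mathrm{Map}_{\phi A}(F'(\phi A),gX)\simeq\mathrm{Map}_{A'}(X',f^*gX),$$
under which the invertible maps correspond exactly to the extensions of scalars.

So on mapping spaces, $\mathrm{ev}$ is the inclusion of the Galois components. Since all equivalences in $\mathsf T^\circ$ are Galois, this proves the claim. ∎

## 4. Full faithfulness

Let $\hat C$ be the ∞-category of presheaves on $C$ with Day convolution. Its tensor product preserves colimits in each variable, and the Yoneda embedding $C\subset\hat C$ is $E_2$-monoidal [HA, §4.8.1].

Fix a bicomodule algebra $R$, and put
$$\hat{\mathcal H}=\mathrm{RMod}_H(\hat C),\qquad\hat{\mathcal R}=\mathrm{RMod}_R(\hat C).$$
Restrict the $\hat C$-actions to $C$. Then the inclusion $j:\mathcal H\to\hat{\mathcal H}$ is a map of algebras in $\mathcal V$, and $\hat{\mathcal R}$ is an $\hat{\mathcal H}$-bimodule. As an $\mathcal H$-bimodule, it contains $\mathcal R$ as a full sub-bimodule.

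Call $X\in\mathrm{Tet}(\hat{\mathcal R})$ *Galois* if both coactions
$$\lambda:X\to\Delta^*(H\otimes X),\qquad\rho:X\to\Delta^*(X\otimes H)$$
are extensions of scalars of left modules along $\Delta:H\to H\otimes H$.

**Proposition 4.1.** *For every bialgebra $H$, the functor $\Phi_{\hat{\mathcal R}}$ is an equivalence onto the full subcategory of Galois objects.*

*Proof.* Fix $J\in\mathrm{Cat}$ and put $N=\hat{\mathcal R}^J$.

*Step 1.* The categories $\hat{\mathcal H}$ and $N$ have realizations, computed on underlying objects of $\hat C$. Since $\Delta^{\mathrm{op}}$ is sifted, the unit, multiplication and action functors preserve realizations. The functor $j$ preserves $U$-split diagrams, so it is admissible. Hence
$$\kappa=(C,H,\hat{\mathcal H},j)$$
is a monoid in $\mathsf K^\circ$, and $b=(C,H,N)$ is a bimodule in $\mathsf B^\circ$ over the image of $\kappa$.

*Step 2.* By the definition of $\mathsf K$, a lift of $b$ to a $\kappa$-bimodule in $\mathsf K$ is a map of algebra–bimodule pairs $(\mathcal H,\mathcal H)\to(\hat{\mathcal H},N)$ in $\mathcal V$ extending $j$. Equivalently, it is an $\mathcal H$-bimodule map $F:\mathcal H\to N$.

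Left linearity gives $F(Y)\simeq jY\otimes F(\mathbf 1)$, naturally in $Y$. Hence $F$ is admissible, and every such lift lies in $\mathsf K^\circ$. The space of lifts is therefore $\mathrm{Map}(J,Z(\hat{\mathcal R}))$.

*Step 3.* By (G), the space of lifts of $b$ to an $\mathrm{ev}(\kappa)$-bimodule in $\mathsf T^\circ$ is
$$\mathrm{Tet}(N)^\simeq\simeq\mathrm{Map}(J,\mathrm{Tet}(\hat{\mathcal R})).$$
Since $\mathrm{ev}$ transports $u$ along $F$, it sends the lift $F$ of Step 2 to $F_*(H)$. So the induced map on spaces of lifts is $\mathrm{Map}(J,\Phi_{\hat{\mathcal R}})$.

*Step 4.* By Proposition 3.4, this map is an inclusion of components. Its image consists of the bimodule diagrams all of whose morphisms are Galois.

Because $\mathrm{ev}$ preserves products, projections are Galois, and a morphism into a product is Galois if its components are. Every morphism in a bimodule diagram is obtained by composition and pairing from projections, the unit, the multiplication and the two actions. The unit and multiplication of $\mathrm{ev}(\kappa)$ are Galois, since they come from $\mathsf K^\circ$. So the diagram lifts exactly when its two actions are Galois. These are the morphisms of $\mathsf T^\circ$ with $f=\Delta$ and $\xi=\lambda$ or $\xi=\rho$.

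*Step 5.* By Lemma 3.2, extensions of scalars in $\hat{\mathcal R}^J$ are computed pointwise. Thus $\mathrm{Map}(J,\Phi_{\hat{\mathcal R}})$ is an equivalence onto the space of functors whose values are Galois. This holds for all $J$, so the Yoneda lemma finishes the proof. ∎

**Proof of Theorem A(1).** The ∞-category $\mathrm{Tet}(\mathcal R)$ is the full subcategory of $\mathrm{Tet}(\hat{\mathcal R})$ on the objects that lie in $C$. Since $F(Y)\simeq Y\otimes F(\mathbf 1)$, the ∞-category $Z(\mathcal R)$ is the full subcategory of $Z(\hat{\mathcal R})$ on those $F$ for which $F(\mathbf 1)$ lies in $C$. Hence $\Phi_{\mathcal R}$ is fully faithful. Take $R=H$. ∎

## 5. Antipodes

The computations in this section take place in the ordinary braided category $h\hat C$.

### 5.1 Convolution

Put $\bar m=m\Psi^{-1}$. Then $(H,\bar m,\Delta)$ is a bialgebra for the mirror braiding. Let $*$ and $\bar*$ be the convolution products on $\mathrm{End}(H)$ defined by $m$ and $\bar m$. We recall a standard fact (compare [BD, Lemma 2.2.1]).

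**Lemma 5.1.** *$H$ has an invertible antipode if and only if $\mathrm{id}_H$ is invertible for both $*$ and $\bar*$.*

*Proof.* An antipode satisfies $Sm=m\Psi(S\otimes S)$ and $S\eta=\eta$. So it is an algebra map $(H,\bar m)\to(H,m)$.

If $S$ is invertible, apply $S^{-1}$ to $S*\mathrm{id}=\mathrm{id}*S=\eta\varepsilon$. This shows that $S^{-1}$ is $\bar*$-inverse to $\mathrm{id}$.

Conversely, let $S$ and $\bar S$ be the two convolution inverses. Applying $S$ to the equations for $\bar S$ shows that $S\bar S$ is $*$-inverse to $S$. Hence $S\bar S=\mathrm{id}$. The same argument for $(H,\bar m,\Delta)$ gives $\bar SS=\mathrm{id}$. ∎

For $t:H\to H$ and a left, respectively right, comodule $X$, put
$$\alpha_X(t)=(m\otimes1)(1\otimes t\otimes1)(1\otimes\lambda)\in\mathrm{End}(H\otimes X),$$
$$\beta_X(t)=(1\otimes m)(1\otimes t\otimes1)(\rho\otimes1)\in\mathrm{End}(X\otimes H).$$
Both send $\eta\varepsilon$ to the identity. Associativity and coassociativity give
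$$\alpha_X(t)\alpha_X(t')=\alpha_X(t'*t),\qquad\beta_X(t)\beta_X(t')=\beta_X(t*t').$$
So they preserve invertibility.

For $X=H$ they also detect it. Indeed, they are then bijections onto the endomorphisms of $H\otimes H$ that are linear in the algebra factor and colinear in the coalgebra factor, and the inverse of such an endomorphism is again one.

The same statements hold for $\bar\alpha_X$ and $\bar\beta_X$, defined using $\bar m$.

### 5.2 Sufficiency in Theorem A(2), and Theorem B(1)

Suppose $H$ has an invertible antipode, and let $X\in\mathrm{Tet}(\hat{\mathcal R})$. We apply Lemma 3.3 with $f=\Delta$ and $W=H$.

For $\xi=\lambda$, take $i=1\otimes\eta$. The map to be tested is
$$(m\otimes1)(1\otimes\lambda)=\alpha_X(\mathrm{id}).\tag{2}$$
For $\xi=\rho$, take $i=\eta\otimes1$. The map to be tested is
$$(1\otimes m)(\Psi_{H,X}\otimes1)(1\otimes\rho)=\bar\beta_X(\mathrm{id})\,\Psi_{H,X}.\tag{3}$$
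Equality (3) follows from naturality of $\Psi$ and the identity $\Psi_{H,X\otimes H}=(1\otimes\Psi_{H,H})(\Psi_{H,X}\otimes1)$.

Both maps are invertible by §5.1. When the comodule is $H$ itself, they are the maps $W\otimes H\to H\otimes H$ in the hypothesis of Lemma 3.3. So that lemma applies, and $X$ is Galois.

By Proposition 4.1, $X\simeq\Phi_{\hat{\mathcal R}}(F)$ for some $F$. Put $V=F(\mathbf 1)$. Under the first equivalence in (1), the left action is $m\otimes1$ and the left coaction is $\Delta\otimes1$. Hence
$$\Pi_X=\eta\varepsilon\otimes1_V.\tag{4}$$
So $V$ is a retract of $X$, and it splits $\Pi_X$ in $h\hat C$.

Now suppose $X$ lies in $C$. If $\Pi_X$ splits in $hC$, then $V$ lies in $C$ by uniqueness of splittings. If $C$ is idempotent complete, it is closed under retracts in $\hat C$ [HTT, §5.1.4]. So again $V$ lies in $C$, and $\Pi_X$ splits in $hC$.

In either case $F\in Z(\mathcal R)$. Thus $\Phi_{\mathcal R}$ is essentially surjective, and hence an equivalence. ∎

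### 5.3 Necessity in Theorem A(2)

Suppose $\Phi$ is essentially surjective. Let $X=H\otimes H$ be the cofree bicomodule on the unit of $\mathcal E$. Its actions are diagonal, and its coactions are $\Delta\otimes1$ and $1\otimes\Delta$. By (1), there are equivalences $H\otimes V\simeq X\simeq V\otimes H$ for some $V$.

The coinvariants of a left comodule in $hC$ are the equalizer of $\lambda$ and $\eta\otimes1$. For a cofree comodule $H\otimes W$, this equalizer exists and is $\eta\otimes1:W\to H\otimes W$. To see this, apply $1\otimes\varepsilon\otimes1$ to an equation $(\Delta\otimes1)t=\eta\otimes t$. The same holds on the right.

Consider the action map from $H\otimes(\text{left coinvariants})$. For $H\otimes V$ it is the identity, so it is invertible for $X$. For $X$ it equals
$$(1\otimes m)(\Delta\otimes1)=\beta_H(\mathrm{id}).$$

Now consider the action map from $H\otimes(\text{right coinvariants})$. The left action on $V\otimes H$ is $(1\otimes m)(\Psi_{H,V}\otimes1)$, so for $V\otimes H$ this map is $\Psi_{H,V}$. It is therefore invertible for $X$, where it equals
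$$(m\otimes1)(1\otimes\Psi)(\Delta\otimes1)=\bar\alpha_H(\mathrm{id})\,\Psi.$$

By §5.1, $H$ has an invertible antipode. Finally, every Hopf bimodule is in the image of $\Phi$, so its idempotent splits in $hC$ by (4). ∎

## 6. Proof of Theorem A(3)

We use the standard construction behind Deligne's conjecture. Let $\mathcal K$ be presentably symmetric monoidal. The functor
$$\mathrm{Alg}(\mathcal K)\to\mathrm{Mod}_{\mathcal K}(\mathrm{Pr}^L)_{\mathcal K/},\qquad A\mapsto(\mathrm{RMod}_A(\mathcal K),A),$$
is symmetric monoidal. Its right adjoint takes endomorphisms of the distinguished object [HA, 4.8.5.11, 4.8.5.16]. This right adjoint is lax symmetric monoidal, so Dunn additivity gives:

**(E)** The endomorphism object of the unit of an $E_n$-algebra in $\mathrm{Mod}_{\mathcal K}(\mathrm{Pr}^L)$ is an $E_{n+1}$-algebra in $\mathcal K$, extending composition.

### 6.1 The $E_2$-structure

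Work in a universe in which $\mathrm{Cat}$ is presentable, and take $\mathcal K=\mathrm{Cat}$. By the symmetric monoidality just quoted, $\mathcal V$ is an algebra in $\mathrm{Mod}_{\mathrm{Cat}}(\mathrm{Pr}^L)$.

The same is true of $({}_{\mathcal H}\mathrm{BMod}_{\mathcal H}(\mathcal V),\otimes_{\mathcal H})$, since it is the algebra of colimit-preserving $\mathcal V$-linear endofunctors of $\mathrm{RMod}_{\mathcal H}(\mathcal V)$ [HA, 4.8.4.1]. The endomorphism object of its unit is $\mathrm{YD}(H)$. By (E), $\mathrm{YD}(H)$ is $E_2$-monoidal. We write its product as $F\cdot G=G\circ F$.

With this order of composition, the left $\mathcal H$-linear endofunctors of $\mathcal H$ form the monoidal ∞-category $\mathcal H$. Forgetting right linearity therefore gives the monoidal functor
$$\mathrm{YD}(H)\to\mathcal H,\qquad F\mapsto F(\mathbf 1).$$

### 6.2 The relative tensor product

By [HA, 4.8.4.1], evaluation at $H$ identifies the colimit-preserving $\hat C$-linear endofunctors of $\hat{\mathcal H}$ with ${}_H\mathrm{BMod}_H(\hat C)$. The product $F\cdot G$ corresponds to $\otimes_H$. Let $\mathcal G$ be the full monoidal subcategory of those endofunctors that preserve $\mathcal H$.

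Restriction $\mathcal G\to\mathrm{Fun}_C(\mathcal H,\mathcal H)$ is monoidal and commutes with evaluation at $H$. By Lemma 3.1 for $(C,H,\hat{\mathcal H})$, it is an equivalence onto the full subcategory of those $F$ for which $jF$ is admissible.

The monoidal forgetful functor $\mathrm{YD}(H)\to\mathrm{Fun}_C(\mathcal H,\mathcal H)$ lands in this subcategory, by Step 2 of Proposition 4.1. We obtain a monoidal functor
$$\mathrm{YD}(H)\to({}_H\mathrm{BMod}_H(\hat C),\otimes_H),\qquad F\mapsto F(H).$$

In particular, $\Phi(F)\otimes_H\Phi(G)\simeq\Phi(F\cdot G)$ lies in $C$. Since $C\subset\hat C$ is full, this object is also the realization of the bar construction in $C$.

If $\Phi$ is an equivalence, transport the $E_2$-structure along it, as is done for the braiding in [BD, (27)]. The forgetful functor from $\mathrm{Tet}(H)$ to bimodules is then monoidal for $\otimes_H$.

### 6.3 Formulas

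For $F\in\mathrm{YD}(H)$ with $V=F(\mathbf 1)$, left and right linearity give the half-braiding
$$e_Y:Y\otimes V\simeq F(Y)\simeq V\otimes Y.$$
Put $\nu=e_H(\eta\otimes1):V\to V\otimes H$.

Compatibility with the $C$-actions gives $e_{c\otimes H}=(\Psi_{c,V}\otimes1)(1\otimes e_H)$ on free modules. Use naturality of $e$ for the action map $\mu_Y:UY\otimes H\to Y$, and precompose with the unit. This gives
$$e_Y=(1\otimes\mu_Y)(\Psi_{Y,V}\otimes1)(1\otimes\nu).\tag{5}$$

The braiding of $\mathrm{YD}(H)$ is the Eckmann–Hilton equivalence
$$F\circ G\simeq F\otimes_{\mathcal H}G\simeq G\circ F,$$
where we fix the orientation of $E_2$ by this choice. Evaluate it at $\mathbf 1$, with $W=G(\mathbf 1)$. The first equivalence is the right linearity $F(W)\simeq V\otimes W$. The second is the left linearity $V\otimes W\simeq G(V)$. Under the monoidal functor of §6.1, the braiding is therefore $e_W$. By (5), this is [BD, (22)].

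By (1), $\Phi(F)$ is $H\otimes V$, with left action and coaction on the first factor and diagonal right action. Its right coaction is $(1\otimes e_H)(\Delta\otimes1)$, which by (5) is the diagonal coaction. This is the construction of [BD, Proposition 4.2.1]. ∎

If $C$ is an ordinary category, $\mathrm{YD}(H)$ consists of the objects $(V,e)$ of the Drinfeld centre of $\mathcal H$ for which $e=\Psi$ on trivial modules. When the antipode is invertible, $e\mapsto\nu$ is the known identification of these objects with crossed modules [Be, La]. So Theorem A specializes to [BD, Theorem 4.3.2].

## 7. The remaining statements

**Proof of Theorem B(2).** Repeat §4 with left modules in place of bimodules. Steps 1–3 are unchanged, since the admissibility argument used only left linearity. In Step 4 only $\lambda$ occurs.

Left $\mathcal H$-linear functors $\mathcal H\to\hat{\mathcal R}$ form the ∞-category $\hat{\mathcal R}$. So $V\mapsto H\otimes V$ identifies $\hat{\mathcal R}$ with the left comodules whose coaction is an extension of scalars. By (2), every left comodule has this property as soon as $H$ has an antipode.

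Finally, $V$ is a retract of $H\otimes V$. So one of them lies in $C$ if and only if the other does. ∎

**Proof of Theorem B(3).** An $E_k$-algebra together with an $E_k$-module is an algebra over an operad with two colours $a$ and $x$ [Hi, Appendix B]. An operation with output $a$ has only inputs $a$. An operation with output $x$ has exactly one input $x$. Each such space of $n$-ary operations is $E_k(n)$. For $k=1$ the modules are bimodules. Comodules are defined dually.

Now $(C,H)$ is an $E_k$-monoid in $\mathsf A$. As in §2.3, $\mathcal H$ is an $E_k$-algebra in $\mathcal V$, and $H$ is an $E_k$-coalgebra in $\mathcal E$. The relative $E_k$-centre is the ∞-category of endofunctors of $\mathcal H$ as an $E_k$-module over itself in $\mathcal V$. The comparison functor is again $F\mapsto F_*(H)$.

Repeat §4 with this operad and $R=H$. Statement (G) holds for any operad, and restriction of scalars exists for $E_k$-modules [HA, 3.4.3.4]. So Steps 1–3 and 5 apply unchanged.

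For Step 4, note that $\pi_0E_1(n)\to\pi_0E_k(n)$ is surjective. Every operation is therefore homotopic to an operation of the underlying algebra and bimodule. Being Galois depends only on the homotopy class of a morphism. Hence an $E_k$-comodule lifts to $\mathsf K^\circ$ exactly when its underlying bicomodule is Galois.

By §5.2 this always holds, and $F(\mathbf 1)$ lies in $C$ whenever $F(H)$ does. ∎

**Proof of Corollary C.** The ∞-category $\mathrm{Tet}(H)$ is stable, with finite limits and colimits computed in $C$.

The bar resolution of the regular bimodule expresses $\mathrm{YD}(H)$ as the totalization of the stable ∞-categories $\mathrm{Fun}_{C^n}(\mathcal H^n,\mathcal H)$ along exact functors. So $\mathrm{YD}(H)$ is stable, and $F\mapsto F(\mathbf 1)$ is exact and conservative. By §6.1, the tensor product of $\mathrm{YD}(H)$ is then exact in each variable. By (1), $\Phi$ is exact.

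Apply (E) to $\mathrm{Ind}(\mathrm{YD}(H))$, with $\mathcal K$ the ∞-category of spectra. The endomorphism spectrum of the unit is an $E_3$-ring. By Theorem A(1), it is the endomorphism spectrum of $\Phi(\mathrm{id})=H$.

Now let $H$ be an ordinary bialgebra over $\Bbbk$, and let $C=D(\Bbbk)$. Ordinary Hopf bimodules form a full subcategory of $\mathrm{Tet}(H)$, and their short exact sequences are fibre sequences. So, writing $\mathrm{map}$ for the mapping spectrum,
$$Y\mapsto\pi_{-n}\mathrm{map}(H,Y),\qquad n\ge0,$$
is a $\delta$-functor extending $\mathrm{Hom}(H,-)$.

Embed $Y$ in an injective $H$-bimodule $I$. The coactions then embed $Y$ in the cofree bicomodule $H\otimes I\otimes H$. By adjunction,
$$\mathrm{map}(H,H\otimes I\otimes H)\simeq\mathrm{RHom}_{H\otimes H^{\mathrm{op}}}(H,I),$$
which is concentrated in degree zero. The $\delta$-functor is thus effaceable, so it is $\mathrm{Ext}^n(H,-)$ in ordinary Hopf bimodules. By Taillefer's theorem [Ta], $\mathrm{Ext}^n(H,H)$ is the Gerstenhaber–Schack cohomology of $H$. ∎
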